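\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\O}{\mathsf O}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dGH}{d_{\mathrm{GH}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bthm}{\sc First Bieberbach Theorem}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Integer traces and collapse of flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
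We give a short proof of the theorem of Bettiol, Derdzinski, and Piccione that closed flat orbifolds are exactly the Gromov-Hausdorff limits of closed flat manifolds of bounded dimension. One implication follows because holonomy matrices have integer traces, a property that survives in the limit. The other follows from an explicit free action of any finite group on a flat torus.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem in the theory of collapse is to decide which singular spaces can be approximated by manifolds that satisfy a given curvature condition. For flat manifolds, it was solved by Bettiol, Derdzinski, and Piccione~\cite[Thm.~A]{BDP}. The purpose of this note is to give a simpler proof of their result:

\begin{mainthm}\label{mainthm}
If a sequence of closed flat manifolds of bounded dimension converges in the Gromov-Hausdorff sense to a compact metric space $X$, then $X$ is a closed flat orbifold. Conversely, each closed flat orbifold is the limit of such a sequence.
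\end{mainthm}

The bound on the dimension is implicit in \cite{BDP}, where the dimension is fixed along the sequence. It cannot be dropped: the tori $\prod_{k=1}^i\R/2^{-k}\Z$ converge to an infinite product of circles.

A closed flat manifold is the quotient of $\R^n$ by a discrete group of isometries whose linear parts form a finite group, its holonomy. The difficulty in the first assertion is that \emph{finiteness does not pass to limits}. For instance, the quotients of $\C^2$ by the groups of $i$th roots of unity have as pointed limit the cone $\C^2/S^1$, which is not flat. In \cite{BDP}, this is overcome by first making the holonomy constant along a subsequence, using the second and third Bieberbach Theorems and a description of all flat metrics on a given manifold. The diameters of the covering tori are then estimated, and Gromov's compactness theorem is applied. Finally, the equivariant compactness theorem of Fukaya and Yamaguchi~\cite{FY} is used twice, for the lattices and for the holonomy actions. Its first use can be replaced by an argument with reduced bases of lattices~\cite[App.~B]{BDP}.

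Our observation is that none of this preparation is needed. Holonomy matrices preserve a lattice, so they have \emph{integer traces}. This condition does pass to limits, and it forces a group of orthogonal matrices to be finite, because
\begin{equation}\label{eq:trace}
\|A-B\|^2=2n-2\tr(A^{-1}B),\qquad A,B\in\O(n),
\end{equation}
where $\|A\|^2=\tr(A^{\mathrm t}A)$. Thus it suffices to take a single limit, that of the full deck groups, which is supplied by the Arzel\`a-Ascoli Theorem. Of the three Bieberbach Theorems, only the first is used. The argument applies without change to sequences of flat orbifolds.

For the converse, we keep the idea of \cite{BDP} of multiplying by a torus on which the holonomy group acts freely, and then shrinking this factor. There, the torus is obtained from the theorem of Auslander and Kuranishi~\cite{AK} on holonomy groups of flat manifolds. Here it is given by the formula \eqref{eq:Fa}, and freeness is checked by evaluating a function at one point. This formula is a geometric version of the standard cohomological proof of that theorem, by induction from cyclic subgroups, cf.~\cite[Ch.~III]{Charlap}. We claim no novelty for the idea behind it.

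The other ingredients are also classical when taken separately. Integrality of traces is the crystallographic restriction, and finiteness criteria in terms of traces go back to Burnside, see~\cite{Bass}. The limit of groups we use is that of Chabauty~\cite{Chabauty}. Limits of full deck groups are a standard tool in collapse, and far more general orbifold limit theorems in nonpositive curvature, which require deeper methods, are due to Cavallucci and Sambusetti~\cite{CS} and Qian and Zhang~\cite{QZ}. In the flat case, Bettiol, Derdzinski, Mossa, and Piccione~\cite{BDMP} identified the limit obtained by shrinking a holonomy invariant subspace, and El Mir~\cite{ElMir} applied Theorem~\ref{mainthm} to manifolds with totally geodesic boundary.

Section~\ref{sec:prelims} contains the facts about groups of isometries that we need, and Theorem~\ref{mainthm} is proved in Section~\ref{sec:limits}. Section~\ref{sec:complements}, which plays no role in that proof, extracts further information on holonomy and dimension.

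\section{Groups of isometries and flat orbifolds}\label{sec:prelims}

We begin by fixing notation and proving two elementary lemmas. Manifolds and orbifolds are connected, and a point counts as a flat torus of dimension $0$. As in \cite{BDP}, orbifolds are regarded as metric spaces. The orbit space of an isometric action of a finite group on a flat torus is a closed flat orbifold, and it is a closed flat manifold if the action is free.

\subsection{Crystallographic groups}
Write $(A,v)$ for the isometry $x\mapsto Ax+v$, so that $\Iso(\R^n)$ is the closed subset $\O(n)\times\R^n$ of the Euclidean space $\R^{n^2+n}$. For a closed subgroup $G\subset\Iso(\R^n)$, set
\[
H_G=\{A:(A,v)\in G\text{ for some }v\},\qquad L_G=\{v:(\id,v)\in G\}.
\]
Conjugation by $(A,v)$ takes $(\id,w)$ to $(\id,Aw)$, so $H_G$ preserves $L_G$. The distance in $\R^n/G$ between the orbits of $x$ and $y$ is
\[
d_G(x,y)=\min_{g\in G}|x-gy|.
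\]
This minimum is attained, since $\O(n)$ is compact and
\begin{equation}\label{eq:proper}
|v|\le |x|+|y|+|x-gy|\qquad\text{for }g=(A,v).
\end{equation}
The group $H_G\cong G/L_G$ acts isometrically on $\R^n/L_G$, perhaps not effectively, and
\begin{equation}\label{eq:stages}
\R^n/G=(\R^n/L_G)/H_G.
\end{equation}

A \emph{crystallographic group} is a discrete subgroup $\pi\subset\Iso(\R^n)$ with compact orbit space. The closed flat $n$-orbifolds, and in particular the closed flat $n$-manifolds, are all of the form $\R^n/\pi$ for such a group~\cite[Prop.~13.3.2]{Thurston}. The only fact we quote about these groups is the following, see \cite{Bieberbach,Charlap}.

\begin{bthm}
For a crystallographic group $\pi\subset\Iso(\R^n)$, the group $L_\pi$ is the $\Z$-span of a basis of $\R^n$, and the holonomy group $H_\pi$ is finite.
\end{bthm}

In that basis, each element of $H_\pi$ has an integer matrix. Hence
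\begin{equation}\label{eq:integer}
\tr A\in\Z\qquad\text{for all }A\in H_\pi.
\end{equation}

\subsection{Groups with integer traces}
Property \eqref{eq:integer} produces a flat orbifold even if the group is not discrete:

\begin{lemma}\label{lem:orbifold}
Let $G\subset\Iso(\R^n)$ be a closed subgroup such that $\R^n/G$ has finite diameter and $\tr A\in\Z$ for all $A\in H_G$. Then $H_G$ is finite and $\R^n/L_G$ is a flat torus of dimension at most $n$. In particular, $\R^n/G$ is a closed flat orbifold.
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, distinct elements of $H_G$ are at least $\sqrt2$ apart. As $\O(n)$ is compact, $H_G$ is finite.

The rest is the usual description of closed subgroups of $\R^n$, cf.~\cite[\S2]{BDMP}. Let $V$ be the largest linear subspace contained in $L_G$, and let $\Lambda=L_G\cap V^\perp$. Then $L_G=V\oplus\Lambda$, so $\R^n/L_G$ is isometric to $V^\perp/\Lambda$. If $\Lambda$ were not discrete, it would contain nonzero vectors $w_k\to0$ with $w_k/|w_k|$ tending to a unit vector $u\in V^\perp$. Since $L_G$ is closed, we would have
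\[
tu=\lim_{k\to\infty}\big\lfloor t/|w_k|\big\rfloor\, w_k\in L_G\qquad\text{for all }t\in\R,
\]
contradicting the maximality of $V$. Thus $V^\perp/\Lambda$ is a complete flat manifold. By \eqref{eq:stages}, it is covered by $|H_G|$ closed balls of radius $\diam(\R^n/G)$. It is therefore compact, and hence a torus.
\end{proof}

\subsection{Free actions on tori}
The next lemma takes the place of the Auslander-Kuranishi Theorem.

\begin{lemma}\label{lem:free}
Every finite group $H$ acts freely and isometrically on some flat torus $F$.
\end{lemma}

\begin{proof}
The functions $f\colon H\to\R/\Z$ form a flat torus $(\R/\Z)^{|H|}$, on which $H$ acts isometrically by permuting coordinates, $(h\cdot f)(x)=f(xh)$. For $a\in H$ of order $k$, consider the $H$-invariant subset
\begin{equation}\label{eq:Fa}
F_a=\big\{f\colon H\to\R/\Z\ :\ f(ax)=f(x)+\tfrac1k\ \text{ for all }x\in H\big\}.
\end{equation}
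It is nonempty: choose one $x$ in each coset $\langle a\rangle x$ and set $f(a^jx)=j/k$. Hence $F_a$ is a translate of the subtorus of functions that are constant on these cosets, and so it is a flat torus of dimension $|H|/k$. Evaluating at the identity $e\in H$ gives
\[
(a^j\cdot f)(e)=f(e)+\tfrac jk\qquad\text{for all }f\in F_a,
\]
so $\langle a\rangle$ acts freely on $F_a$. Thus the diagonal action of $H$ on $F=\prod_{a\in H}F_a$ is free.
\end{proof}

\section{Limits of flat manifolds}\label{sec:limits}

The two assertions of Theorem~\ref{mainthm} are proved in turn below.

\subsection{Gromov-Hausdorff convergence}
We use the description of the Gromov-Hausdorff distance by correspondences~\cite[Thm.~7.3.25]{BBI}, in the following form. If $p\colon Z\to X$ and $q\colon Z\to Y$ are maps from a set onto compact metric spaces, then
\begin{equation}\label{eq:GH}
\dGH(X,Y)\le\tfrac12\sup_{z,z'\in Z}\big|d_X(p(z),p(z'))-d_Y(q(z),q(z'))\big|.
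\end{equation}

\subsection{Limits are flat orbifolds}
A sequence as in Theorem~\ref{mainthm} has bounded diameter, and has a subsequence of constant dimension. Since compact limits are unique up to isometry, the first assertion is a consequence of the following:

\begin{proposition}\label{prop:limit}
Let $\pi_i\subset\Iso(\R^n)$ be crystallographic groups with $\diam(\R^n/\pi_i)\le D$. Then a subsequence of $\R^n/\pi_i$ converges to a closed flat orbifold $T^m/H$, where $H\subset\O(n)$ is a finite group acting isometrically on a flat torus $T^m$ of dimension $m\le n$.
\end{proposition}

\begin{proof}
The functions $\dist(\,\cdot\,,\pi_i)$ on $\Iso(\R^n)\subset\R^{n^2+n}$ are $1$-Lipschitz and vanish at the identity. By the Arzel\`a-Ascoli Theorem, after passing to a subsequence they converge locally uniformly. The zero set $G$ of the limit function is closed, contains the identity, and has the following properties:
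\begin{enumerate}[\rm (a)]
\item every $g\in G$ is the limit of a sequence $g_i\in\pi_i$;
\item every accumulation point of a sequence $g_i\in\pi_i$ lies in $G$.
\end{enumerate}
If $g,h\in G$, then $gh^{-1}=\lim g_ih_i^{-1}\in G$ by (a) and (b), so $G$ is a group. By (a) and \eqref{eq:integer}, \emph{all elements of $H_G$ have integer trace}.

We claim that $d_{\pi_i}(x,y)\to d_G(x,y)$ for all $x,y\in\R^n$. Applying (a) to an element that realizes $d_G(x,y)$ gives $\limsup d_{\pi_i}(x,y)\le d_G(x,y)$. For the opposite inequality, let $g_i\in\pi_i$ realize $d_{\pi_i}(x,y)$. Since $|x-g_iy|\le D$, the $g_i$ are bounded by \eqref{eq:proper}. Thus a subsequence along which $|x-g_iy|$ tends to its lower limit has an accumulation point $g$. By (b), we get $d_G(x,y)\le|x-gy|=\liminf d_{\pi_i}(x,y)$, which proves the claim.

In particular, $d_G\le D$. By Lemma~\ref{lem:orbifold} and \eqref{eq:stages}, $\R^n/G$ is a closed flat orbifold $T^m/H$, with $H=H_G$. The closed ball $B\subset\R^n$ of radius $D$ about the origin projects onto $\R^n/G$ and onto each $\R^n/\pi_i$. The functions $d_{\pi_i}$ are $1$-Lipschitz in each variable, so their convergence is uniform on $B\times B$. Hence, by \eqref{eq:GH},
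\[
\dGH(\R^n/\pi_i,\R^n/G)\le\tfrac12\sup_{B\times B}|d_{\pi_i}-d_G|\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Flat orbifolds are limits}
We now apply the product construction of \cite[\S3]{BDP} to the torus of Lemma~\ref{lem:free}.

\begin{proposition}\label{prop:converse}
For every closed flat orbifold $\mathcal O$, there are closed flat manifolds $M_t$, $t>0$, all of the same dimension, that converge to $\mathcal O$ as $t\to0$.
\end{proposition}

\begin{proof}
By the First Bieberbach Theorem and \eqref{eq:stages}, $\mathcal O=T/H$, where $T$ is a flat torus and $H$ is the finite holonomy group. Let $F$ be as in Lemma~\ref{lem:free}, and let $tF$ denote $F$ with distances multiplied by $t$. The diagonal action of $H$ on $T\times tF$ is free and isometric, so $M_t=(T\times tF)/H$ is a closed flat manifold. The distance in $M_t$ between the orbits of $(x,f)$ and $(x',f')$ is
\[
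\min_{h\in H}\sqrt{d_T(x,h\cdot x')^2+t^2\,d_F(f,h\cdot f')^2},
\]
which lies between $d_{\mathcal O}([x],[x'])$ and $d_{\mathcal O}([x],[x'])+t\diam F$. Taking $Z=T\times F$ in \eqref{eq:GH} gives $\dGH(M_t,\mathcal O)\le\frac t2\diam F$.
\end{proof}

This completes the proof of Theorem~\ref{mainthm}.

\section{Holonomy and dimension of converging sequences}\label{sec:complements}

We close with two by-products of the above arguments.

\subsection{Holonomy groups}
In \cite[Prop.~3.2]{BDP}, the group $H$ in the limit $T^m/H$ is conjugate to the holonomy groups along a subsequence, as these were made constant at the outset. In our approach, this can be recovered afterwards:

\begin{proposition}
Along the subsequence chosen in the proof of Proposition~\ref{prop:limit}, the groups $H_i=H_{\pi_i}$ are conjugate to $H$ in $\O(n)$ for all large $i$.
\end{proposition}

\begin{proof}
Distinct elements of $H_i$ are at least $\sqrt2$ apart, so $|H_i|\le c$ for a constant $c$ depending only on $n$. The torus $\R^n/L_{\pi_i}$ is covered by $|H_i|$ closed balls of radius $D$, and a minimizing unit speed geodesic spends time at most $2D$ in each. Its diameter is thus at most $2cD$, so each $A\in H_i$ is the linear part of some $(A,v)\in\pi_i$ with $|v|\le2cD$. By (b), every accumulation point of a sequence $A_i\in H_i$ lies in $H$.

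By (a), there are maps $\phi_i\colon H\to H_i$ with $\phi_i(A)\to A$ for all $A\in H$. For large $i$, they are injective, and every element of $H_i$ is within distance $1$ of $\phi_i(H)$, so they are onto. Similarly, $\phi_i(AB)$ and $\phi_i(A)\phi_i(B)$ have the same limit, so they are eventually equal. Finally, the integers $\tr\phi_i(A)$ eventually equal $\tr A$. Thus, for large $i$, the map $\phi_i$ and the inclusion $H\subset\O(n)$ are orthogonal representations of $H$ with the same character, and hence are conjugate in $\O(n)$.
\end{proof}

\subsection{Dimension of the approximating manifolds}
Let $N(\mathcal O)$ be the least dimension of closed flat manifolds converging to $\mathcal O$. It is suggested in \cite[\S1]{BDP} that $N(\mathcal O)$ might be estimated from the singularities of $\mathcal O$. Keeping only some of the factors of $F$ gives an estimate of this kind:

\begin{proposition}\label{prop:dimension}
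Let $\mathcal O=T/H$ be a closed flat $n$-orbifold with holonomy group $H$. Let $C_1,\dots,C_r\subset H$ be cyclic subgroups such that every subgroup of prime order with a fixed point in $T$ is conjugate to a subgroup of some $C_j$. Then
\[
N(\mathcal O)\le n+\sum_{j=1}^r\,[H:C_j].
\]
\end{proposition}

\begin{proof}
Let $a_j$ generate $C_j$, and set $F=\prod_jF_{a_j}$, which has dimension $\sum_j[H:C_j]$. Suppose that a point of $T\times F$ has nontrivial stabilizer. This stabilizer contains a subgroup of prime order. After moving the point within its orbit, we may assume that this subgroup lies in some $C_j$. That is impossible, as $C_j$ acts freely on $F_{a_j}$. Hence $H$ acts freely on $T\times F$, and the proof of Proposition~\ref{prop:converse} applies.
\end{proof}

\begin{example}
If $H$ is cyclic, then $N(\mathcal O)\le n+1$. For instance, the spheres $T^2/\Z_4$ and $T^2/\Z_6$, with cone points of orders $2,4,4$ and $2,3,6$, are limits of flat $3$-manifolds. This agrees with El Mir's correction~\cite[\S1]{ElMir} of the list in \cite[Thm.~D]{BDP}. The estimate is not sharp in general. For a rectangle it gives $8$, whereas products of two Klein bottles already converge to it~\cite[\S1]{BDP}.
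\end{example}

\end{document}
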